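\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oK}{\overline{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Geometrically elliptic fibrations of arithmetic genus two]
{Geometrically elliptic fibrations of arithmetic genus two
in characteristic two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14D06, 14G17, 14H10, 14H20}

\keywords{Bertini--Sard theorem, moving singularities, generic fibre,
regular non-smooth curves, binary forms}


\begin{abstract}
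Simarra Ca\~nate and St\"ohr proved that in characteristic two all fibrations
of smooth varieties by curves of arithmetic genus two and geometric genus one
are birationally induced from a single family over $\A^5$. We give a short
proof, which obtains their normal form from a common factor of three binary
forms.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
In characteristic zero, the Bertini--Sard theorem says that a dominant
morphism of smooth varieties has smooth general fibres. Zariski~\cite{Z1}
showed that in characteristic $p$ all fibres can be singular. The generic
fibre is then regular but not smooth.

For fibrations by integral curves of arithmetic genus $g$, this requires
$p\leq 2g+1$ by a theorem of Tate~\cite{T1}. The case $g=1$ was treated by
Queen~\cite{Q} and by Bombieri and Mumford~\cite{BM}. For $g=2$ and $p=3$
there is a normal form due to Borges Neto, presented in \cite{RSS}. Recent
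work on $g=3$ includes that of Borelli, Moreira and Salom\~ao~\cite{BMS} and
of Hilario and St\"ohr~\cite{HS}.

The case $g=p=2$ was settled by Simarra Ca\~nate and St\"ohr~\cite{SS}. They
constructed a fibration $\pi:Z\to\A^5$, and their main theorem
\cite[Theorem~5.2]{SS} says that every fibration of a smooth variety by curves
of arithmetic genus two and geometric genus one is birationally a base
extension of $\pi$. Theirs is the only proof we know of. It uses
Rosenlicht's genus drop formula to find a singular prime over the separable
closure of the base field, and the correspondence between primes and branches
to see that its centre on the tri-canonical model is unibranch. It then
normalizes the equation $y^2+a(x)y+b(x)=0$ case by case, according to the
position and the multiplicity of a multiple root of $a(x)$.

\medskip
In the present paper we give a simpler proof. From \cite{SS} we keep the
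passage to the generic fibre and the classical equation $y^2+ay+b=0$, which we
derive in Sections~\ref{A} and~\ref{B}. The difference lies in
Section~\ref{C}. We regard $a$ and $b$ as binary forms in $s,t$ and write
\[
a=t\al+s\be,\qquad b=\ga+st\,\de,\qquad\text{where }\
\al,\be,\ga,\de\in K[s^2,t^2]
\]
and $K$ is the function field of the base. A remark on a linear map between
two-dimensional spaces shows that $\al$, $\be$ and $\de$ vanish at a
non-smooth point. Hence they have a common factor over $K$, and the cofactors
give the required coordinates (see Theorem~\ref{C2}). There is no division
into cases. We need no separable closure, branches or genus formulas, and we
never consider the geometric genus of the generic fibre.

The main theorem follows in Section~\ref{D} (see Theorem~\ref{D1}). The
argument gives an isomorphism over a dense open subset of the base, and it
only needs the total space to be normal.

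Section~\ref{E} is a complement, not used in this proof. It recovers the
discriminant condition, the modular invariant and the converse statement of
\cite[Theorem~3.1]{SS}. The Laurent series algorithm of Bedoya and
St\"ohr~\cite{BS}, which is used there for the converse, is replaced by two
congruences.

\section{Generic fibres of fibrations by singular curves}
\label{A}
\noindent
All fields in this paper have characteristic two. Varieties are integral and
defined over an algebraically closed field $k$. Fibres are scheme-theoretic,
and \textit{almost all fibres} means the fibres over the closed points of a
dense open subset. A complete curve over $k$ is \textit{geometrically
elliptic} if it is integral and its normalization has genus one.

Let $\phi:T\to B$ be a proper morphism of varieties, let $K=k(B)$, and let
$C=T\times_B\Spec K$ be the generic fibre. We use three general facts from
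\cite{EGA}.
\begin{enumerate}
\item[(a)] The points of the scheme $B$ with geometrically integral fibre form
a constructible set (IV, 9.7.7).
\item[(b)] Over a dense open subset of $B$ the morphism $\phi$ is flat, and
its fibres have constant dimension and constant Euler characteristic
$\chi(\OO)$ (IV, 6.9.1 and III, 7.9.4).
\item[(c)] An isomorphism between the generic fibres of two $B$-schemes of
finite type extends to an isomorphism over a dense open subset of $B$
(IV, 8.8.2).
\end{enumerate}

\begin{prop}
\label{A1}
Suppose that $T$ is normal and that almost all fibres of $\phi$ are
geometrically elliptic curves of arithmetic genus $2$. Then $C$ is a regular
complete geometrically integral curve of arithmetic genus $2$, which is not
smooth over $K$.
\end{prop}

\begin{proof}
By (a) and (b), $C$ is a complete geometrically integral curve of arithmetic
genus $2$. Its local rings are local rings of $T$, so it is normal, hence
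regular. Almost all fibres are singular, because their arithmetic and
geometric genera differ. Thus the non-smooth locus of $\phi$ has dense image.
This image is closed, so it contains the generic point of $B$.
\end{proof}

\section{Equations of curves of genus $2$ on a cone}
\label{B}
\noindent
Let $K$ be a field, and give the variables $s,t,y$ the weights $1,1,3$. We
identify $\Proj K[s,t,y]$ with the cone $S_K\subset\PP^4_K$ over the twisted
cubic by means of
\begin{equation}
\label{cone}
(u_0:u_1:u_2:u_3:v)=(t^3:st^2:s^2t:s^3:y).
\end{equation}
The complement of the vertex $s=t=0$ is covered by two affine planes, obtained
by setting $t=1$ or $s=1$.

\begin{prop}
\label{B1}
A regular complete geometrically integral curve $C$ of arithmetic genus $2$
over $K$ is isomorphic to a curve on $S_K$ with an equation
\begin{equation}
\label{gen}
y^2+a(s,t)\,y+b(s,t)=0,
\end{equation}
where $a$ and $b$ are forms of degrees $3$ and $6$.
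\end{prop}

\begin{proof}
The canonical sheaf $\omega$ has degree $2$. So it is ample, and $C=\Proj R$
where $R_n=H^0(C,\omega^{\otimes n})$. By the Riemann--Roch theorem,
$\dim R_0=1$, $\dim R_1=2$ and $\dim R_n=2n-1$ for $n\geq2$
(see \cite[\S\S7.3, 7.5]{L}).

Let $s,t$ be a basis of $R_1$. These sections have no common zero, since
otherwise the function $s/t$ would have degree one and $C$ would be rational.
They define a finite morphism $C\to\PP^1$ under which $\OO(1)$ pulls back to
$\omega$. As $\dim R_3=5$, some $y\in R_3$ is not a cubic form in $s,t$. It is
not a quotient of forms either, because a rational section of $\OO(3)$ with a
pole still has a pole on $C$. Hence the sum $K[s,t]+K[s,t]\,y$ is direct, and
by counting dimensions in each degree it equals $R$. Writing $y^2$ in the
basis $1,y$, we obtain $R\cong K[s,t,y]/(y^2+ay+b)$.
\end{proof}

The curve \eqref{gen} misses the vertex. We are free to change $s,t$ linearly,
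and to substitute $y+c$ for $y$, where $c$ is a cubic form. This substitution
fixes $a$ and has the effect
\begin{equation}
\label{shift}
b\longmapsto b+ac+c^2 .
\end{equation}

\section{Regular non-smooth curves of genus $2$ in characteristic $2$}
\label{C}
\noindent
Regularity enters the normalization of \eqref{gen} only through the following
lemma, in which subscripts denote partial derivatives. It expresses the known
fact that a regular curve acquires no nodes over the algebraic closure
(cf.\ \cite[Section~2]{SS} and \cite[Proposition~4.4]{IIL}). We prove it
directly.

\begin{lem}
\label{C1}
Let $0\neq f\in K[x,y]$, and let $P$ be a closed point at which the curve
$f=0$ is regular. If $f_x$ and $f_y$ vanish at $P$, then so does $f_{xy}$.
\end{lem}

\begin{proof}
Let $\m\subset K[x,y]$ be the ideal of $P$ and $\kappa$ its residue field. The
gradient at $P$ is a $\kappa$-linear map $\m/\m^2\to\kappa\oplus\kappa$
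between spaces of dimension two. It kills the class of $f$, which is non-zero
by regularity, and so it is not surjective. As $f_{xx}=f_{yy}=0$ in
characteristic two, it sends $f_x$ to $(0,f_{xy}(P))$ and $f_y$ to
$(f_{xy}(P),0)$. Hence $f_{xy}(P)=0$.
\end{proof}

\begin{thm}
\label{C2}
If the curve \eqref{gen} is regular but not smooth, and if $a\neq0$, then a
change of coordinates over $K$ brings its equation into the form
\begin{equation}
\label{nf}
y^2+t\,(a_0t^2+a_2s^2)\,y+b_0t^6+b_4s^4t^2+b_6s^6=0
\end{equation}
with $(a_0,a_2)\neq(0,0)$.
\end{thm}

\begin{proof}
The ring $E=K[s^2,t^2]$ is generated over $K$ by the squares of all linear
forms, so it does not depend on the basis $s,t$. Sorting the monomials by the
parity of their exponents, we write
\[
a=t\al+s\be,\qquad b=\ga+st\,\de,
\]
where $\al,\be,\ga,\de\in E$ are forms of degrees $1,1,3,2$ in $s^2,t^2$.

Let $P$ be a non-smooth closed point. By symmetry we may assume that it lies
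in the chart $t=1$, where we write $x$ for $s$ and $f$ for the left side of
\eqref{gen}. As the elements of $E$ have derivative zero,
\[
f_{xy}=\be,\qquad f_y=\al+x\be,\qquad f_x=\de+y\be .
\]
All three vanish at $P$, by the Jacobian criterion and Lemma~\ref{C1}. Thus
$\al$, $\be$ and $\de$ have a common zero. As $a\neq0$, one of $\al,\be$ is
non-zero; call it $q$. Being linear in $s^2,t^2$, it divides every form of $E$
that shares its zero. Therefore
\[
a=\ell q,\qquad \de=qr,
\]
where $\ell$ is a non-zero linear form in $s,t$, and $r$ is a linear form in
$s^2,t^2$.

Complete $\ell$ to a basis $m,\ell$ of the linear forms with determinant $1$.
In characteristic two the determinant is the coefficient of $st$ in $m\ell$,
and so $st+m\ell\in E$. By \eqref{shift}, the substitution $y\mapsto y+mr$
replaces $b$ by
\[
\ga+(st+m\ell)\,qr+m^2r^2\in E .
\]
Taking $m,\ell$ as the new $s,t$, we now have
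\[
a=t\,(a_0t^2+a_2s^2)\neq0,\qquad b=b_0t^6+b_2s^2t^4+b_4s^4t^2+b_6s^6 .
\]
Finally, choose $c_0,c_2\in K$ with $a_0c_2+a_2c_0=b_2$. The substitution
$y\mapsto y+t\,(c_0t^2+c_2s^2)$ keeps $b$ in $E$ and removes its term in
$s^2t^4$.
\end{proof}

\section{Fibrations by geometrically elliptic curves of arithmetic genus $2$}
\label{D}
\noindent
Let $a_0,a_2,b_0,b_4,b_6$ be the coordinates of $\A^5$. Following \cite{SS},
let $Z\subset S_k\times\A^5$ be defined by
\[
v^2+(a_0u_0+a_2u_2)\,v+b_0u_0^2+b_4u_2^2+b_6u_3^2=0,
\]
and let $\pi:Z\to\A^5$ be the projection. Under \eqref{cone} this equation
becomes \eqref{nf}. It can be solved for $b_0$ in the chart $t=1$ and for
$b_6$ in the chart $s=1$. So $Z$ is the union of two overlapping open copies
of $\A^6$, and is a smooth variety.

\begin{thm}[Simarra Ca\~nate--St\"ohr]
\label{D1}
Let $\phi:T\to B$ be a proper morphism of varieties, with $T$ smooth or merely
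normal. Suppose that almost all of its fibres are geometrically elliptic
curves of arithmetic genus $2$. Then there are a dense open subset
$U\subseteq B$, a morphism $U\to\A^5$ and an isomorphism of $U$-schemes
\[
\phi^{-1}(U)\cong Z\times_{\A^5}U .
\]
In particular, $\phi$ is birationally equivalent to a base extension of $\pi$.
\end{thm}

\begin{proof}
By Propositions~\ref{A1} and~\ref{B1}, the generic fibre $C$ is a regular
non-smooth curve of the form \eqref{gen} over $K=k(B)$.

If $a$ were zero, then by (c) almost every fibre would be an integral curve
$y^2=h(s,t)$, with $h$ a form over $k$. Its function field
$k\bigl(x,\sqrt{h(x,1)}\,\bigr)$ would be a quadratic extension of $k(x)$
contained in $k(\sqrt{x})$, hence equal to it. The fibre would be rational,
contrary to the hypothesis.

So $a\neq0$, and by Theorem~\ref{C2} the curve $C$ has an equation \eqref{nf}
with coefficients in $k(B)$. On a dense open subset $U\subseteq B$ these five
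functions are regular and define a morphism $U\to\A^5$. The generic fibre of
$Z\times_{\A^5}U\to U$ is then $C$. By (c), we get the required isomorphism
after shrinking $U$.
\end{proof}

\section{Regularity and modular invariant of the normal form}
\label{E}
\noindent
The proof of the main theorem is complete. We now determine which coefficients
occur in Theorem~\ref{C2}. As in \cite{SS}, put
\[
\Delta=b_6^2\,\ep,\qquad\text{where }\
\ep=a_2^6b_0+a_0^2a_2^4b_4+a_0^3a_2^3b_6+a_0^4b_6^2 .
\]

\begin{prop}
\label{E1}
Let $C$ be the curve \eqref{nf} over a field $K$, with $(a_0,a_2)\neq(0,0)$.
\begin{enumerate}
\item[(i)] If $a_2=0$, then $C$ is regular if and only if $b_6$ is not a
square in $K$. In this case $\Delta=a_0^4b_6^4\neq0$.
\item[(ii)] If $a_2\neq0$, then $C$ is regular if and only if $\Delta\neq0$
and the elements $a_0a_2$ and $\Delta$ are not both squares in $K$.
\item[(iii)] If $\Delta\neq0$, then $C\otimes_K\oK$ is geometrically elliptic,
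and its normalization has modular invariant $a_2^6/\Delta^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
A plane curve $f=0$ is regular at a maximal ideal $\m$ containing $f$ if and
only if $f\notin\m^2$. The curve $C$ has one point $P_\infty$ with $t=0$, and
its equation in the chart $s=1$ satisfies
\begin{equation}
\label{inf}
f\equiv y^2+a_2ty+b_6 \pmod{t^2}.
\end{equation}

(i) In the chart $t=1$ the curve is smooth, as $f_y=a_0\neq0$. If $b_6$ is a
square, then $f\in\m^2$ at $P_\infty$ by \eqref{inf}. Otherwise
$\m=(t,y^2+b_6)=(t,f)$, and $P_\infty$ is regular.

(ii) Substituting $a_2y$ for $y$ and dividing by $a_2^2$, we may assume that
$a_2=1$. This divides $a_0a_2$ by $a_2^2$ and $\Delta$ by $a_2^{12}$. By
\eqref{inf}, $P_\infty$ is smooth if $b_6\neq0$ and is not regular if $b_6=0$.
In the chart $t=1$, put $x=s$, $q=x^2+a_0$ and $w=y+a_0^2b_6$. Then $f_y=q$,
and from $x^4\equiv a_0^2 \pmod{q^2}$ we get
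\[
f\equiv w^2+qw+\ep \pmod{q^2}.
\]
So only the maximal ideal $\m$ containing $q$ and $w^2+\ep$ remains to be
examined. We have to show that $f\in\m^2$ if and only if either $\ep=0$ or
both $a_0$ and $\ep$ are squares.

If $\ep=0$, then $q,w\in\m$. If $a_0$ and $\ep$ are squares, then $q$ and
$w^2+\ep$ are squares of elements of $\m$. Either way $f\in\m^2$. Conversely,
let $f\in\m^2$ and $\ep\neq0$. As in Zariski's Jacobian criterion~\cite{Z2},
take a derivation $D:K\to K$ and extend it by $Dx=Dw=0$. Then $Df\in\m$, that
is,
\[
\ep^{1/2}Da_0+D\ep=0 .
\]
If $Da_0\neq0$, then $\ep^{1/2}\in K$, hence $D\ep=0$, which contradicts this
equation. So $Da_0=D\ep=0$ for every $D$, and this means that $a_0$ and $\ep$
are squares.

(iii) In terms of $X=b_6x^2$ and $Y=b_6y$, the equation in the chart $t=1$
reads
\[
Y^2+a_2XY+a_0b_6Y=X^3+b_4X^2+b_0b_6^2 .
\]
By Tate's formulas~\cite{T2}, this Weierstrass cubic has discriminant $\Delta$
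and modular invariant $a_2^{12}/\Delta$. Its function field $L$ over $\oK$ is
a separable quadratic extension of $\oK(x^2)$, hence linearly disjoint from
$\oK(x)$. Therefore $C\otimes_K\oK$ is integral, with function field
$L(x)=L^{1/2}$. Squaring maps this field isomorphically onto $L$ and acts on
$\oK$ as the Frobenius map. So it has genus one and modular invariant
$(a_2^{12}/\Delta)^{1/2}$.
\end{proof}

\noindent
\textbf{Remark.}
The direct image of $\OO_C$ on $\PP^1$ is $\OO\oplus\OO(-3)$, so $C$ has
arithmetic genus $2$. Hence, if $\Delta\neq0$, its function field has genus
$2$ exactly when $C$ is regular, and Proposition~\ref{E1} gives the genus
criterion of \cite[Theorem~3.1 and Corollary~3.2]{SS}. For $a_2=0$ the
exception is printed as $a_0b_6\in K^2$ in the arXiv version of that theorem.
It should read $b_6\in K^2$, in agreement with the corollary, where $a_0=1$.

\end{document}
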